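\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\sg}{\mathsf{s}_\gamma}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\title{\bf A short derivation of the long-distance and large-time asymptotics
of two-point functions in the massless XXZ chain}
\author{Claude}
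\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kozlowski derived the space-time asymptotics of the two-point functions of the
massless XXZ chain, term by term, from their form factor series. The central
step is a cancellation at infinite rapidity between particles and bound states.
He verified it for up to three magnons and relied on a conjecture for the other
sectors. We start from the same series and obtain the cancellation in every
sector from a one-variable residue formula and an elementary lemma on the
minimum of a finite sequence. The rest of the proof is Laplace's method on one
set of contours, constructed in the same way for all velocity regimes.
\end{abstract}

\tableofcontents

\section{Introduction}

Luttinger liquid theory predicts that the ground state correlations of a gapless
spin chain decay as a sum of oscillating power laws \cite{LP,Hal}. When time
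grows together with distance, excitations far from the Fermi points add further
power laws, which are described by the non-linear version of that theory
\cite{ISG}. In integrable models these predictions can be compared with
expansions over form factors. This was done for the Bose gas in \cite{KKMST}.
The XXZ chain is harder because it has bound states, or strings. Kozlowski
computed their form factors in \cite{K17} and constructed the infinite volume
form factor series in \cite{K18}. In \cite{K19} he extracted from that series
the exponent and amplitude of each oscillating harmonic.

The obstacle in \cite{K19} is that the rapidity contours are unbounded, while
energy and momentum have finite limits along them. Infinity therefore acts as an
endpoint, and each integral receives from it power laws that have no place in
the predicted answer. They have to cancel between different string contents.
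Propositions 4.1 and 4.2 of \cite{K19} show this for total string length $2$ and
$3$, by moving all contours to compact curves and following every pole. For
larger lengths the derivation rests on Conjectures 4.3 and 4.4 there. We know of
no later treatment of these sectors.

Here we prove the asymptotic expansion without these conjectures. We move the
contours only slightly, so that no pole is crossed. Near infinity we let a
\emph{single} marked string sweep out an area, weighted by a step function.
Its poles fuse it with one of the other strings. For an explicit choice of the
weights all fusion terms cancel. The total contribution of infinity then equals
an area integral whose integrand is exponentially small. This replaces both the
residue computations and the conjectures of \cite[Section 4]{K19}. The separate
asymptotic analysis near the Fermi points, \cite[Lemma 5.1]{K19}, is replaced by
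a bound on absolute values.

Our input is that of \cite{K19}: the series of \cite{K18} and the analytic
properties of its integrand, restated in Subsections \ref{ss:series} and
\ref{ss:density}. As in \cite{K19}, the series is analysed term by term. We do
not rederive it or prove its convergence.

Several ingredients have earlier sources. The cancellation itself, the choice of
the infrared regulator and the Gaussian computation at the saddle-points are due
to \cite{K19}. Obtaining strings as residues is the method of Heckman and Opdam
\cite{HO}, and the Cauchy determinant form of these residues is familiar from
\cite{BC,BCPS}. A related Plancherel formula for the gapless chain is discussed
by Babbitt and Gutkin \cite{BG}. Reading the Takahashi--Suzuki conditions
\cite{TS} as the positivity of partial sums goes back to the normalisability
arguments of \cite{Hida,FZ}. Cutting a sequence at its minimum is a standard
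device of fluctuation theory \cite{Sp}.

Section \ref{s:setting} contains the setting and the theorem. The contours are
chosen in Section \ref{s:prelim}. Section \ref{s:infinity} proves the
cancellation at infinity and Section \ref{s:saddle} evaluates what remains. The
appendix checks that the two existence rules for strings quoted in \cite{K19}
agree.

\section{The form factor expansion and its asymptotics}\label{s:setting}

\subsection{The model}

We consider the Hamiltonian
\[
\mathsf H=J\sum_a\big(\sigma^x_a\sigma^x_{a+1}+\sigma^y_a\sigma^y_{a+1}
+\cos\zeta\,\sigma^z_a\sigma^z_{a+1}\big)-\frac h2\sum_a\sigma^z_a
\]
with $J>0$, $0<\zeta<\pi$ and $0<h<8J\cos^2(\zeta/2)$. As in \cite{K19},
$\zeta/\pi$ is irrational. The object of study is the infinite volume ground
state correlator $\langle\sigma^\gamma_1(t)^\dagger\sigma^\gamma_{m+1}(0)\rangle$,
$\gamma\in\{z,\pm\}$, when $m\to+\infty$ with $\vv=m/t$ fixed. The case $t=0$ is
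included as $1/\vv=0$. We put $\mathsf s_z=0$ and $\mathsf s_\pm=\mp1$.

\subsection{The excitations in the thermodynamic limit}

Let
\[
K(\lambda\,|\,a)=\frac{\coth(\lambda-\ii a)-\coth(\lambda+\ii a)}{2\pi\ii},\qquad
K_r(\lambda)=K\big(\lambda\,|\,\tfrac{r+1}2\zeta\big)+K\big(\lambda\,|\,\tfrac{r-1}2\zeta\big),
\]
and let $*$ be convolution over the Fermi zone $[-q,q]$. The dressed momenta and
energies obey
\begin{equation}\label{eq:dressed}
p_r'=2\pi K\big(\cdot\,|\,\tfrac r2\zeta\big)-K_r*p_1',\qquad
\varepsilon_r=rh-4\pi J\sin\zeta\;K\big(\cdot\,|\,\tfrac r2\zeta\big)-K_r*\varepsilon_1 ,
\end{equation}
where $q$ is fixed by $\varepsilon_1(q)=0$. They are real on $\R$ and
$\R+\ii\pi/2$, and holomorphic in strips around these lines. We write
\[
p_F=p_1(q),\qquad \vv_F=\frac{\varepsilon_1'(q)}{p_1'(q)},\qquad
\vv_\infty=\lim_{x\to+\infty}\frac{\varepsilon_1'(x)}{p_1'(x)},\qquad
u_r=p_r-\frac{\varepsilon_r}{\vv},\qquad m_\pm=\pm m-\vv_Ft .
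\]
The dressed charge solves $Z+K_1*Z=1$. The dressed phase $\phi_r(\lambda,\mu)$
solves the same equation in $\lambda$, with an antiderivative of
$K_r(\lambda-\mu)$ on the right. The additive constants in $p_r$ and $\phi_r$
are those of \cite[Appendix A.1]{K19}.

An excited state consists of two Umklapp integers $\ell_\pm$, of holes with
rapidities in $[-q,q]$, and of strings. A string of \emph{type} $(r,\sigma)$ has
length $r\ge1$, parity $\sigma\in\{0,1\}$ and a rapidity on the line
$\R+\ii\sigma\pi/2$. The types that occur are those satisfying the
Takahashi--Suzuki conditions (see also the appendix)
\begin{equation}\label{eq:TS}
(-1)^\sigma\sin(l\zeta)\sin\big((r-l)\zeta\big)>0,\qquad 0<l<r .
\end{equation}
Strings of length one are called particles. Both parities occur for them, and
$[-q,q]$ is removed from the line of type $(1,0)$. Each line is oriented by
increasing momentum, that is by the sign
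\[
\varrho_{r,\sigma}=(-1)^\sigma\sgn\sin(r\zeta).
\]
The \emph{constituents} of a string of length $r$ and rapidity $\nu$ are the
points $\nu+\ii\zeta(r+1-2l)/2$, $1\le l\le r$. We also put
$\nu^\pm=\nu\pm\ii r\zeta/2$.

\subsection{Main result: the asymptotic expansion}

A \emph{saddle-point} $\omega$ is a type $(r_\omega,\sigma_\omega)$ together
with a zero, also written $\omega$, of $u_{r_\omega}'$ on
$\R+\ii\sigma_\omega\pi/2$. If its type is $(1,0)$ and $|\omega|<q$, it belongs
to the holes and we set $\varkappa_\omega=-1$. Otherwise $\varkappa_\omega=1$.
We consider the directions treated in \cite{K19}: all saddle-points are simple
zeros, $\vv\ne\pm\vv_F$, and $\vv\neq\pm\vv_\infty$. The last condition is
understood as
\begin{equation}\label{eq:a}
a_\pm:=\lim_{x\to\pm\infty}\ee^{2|x|}u_1'(x)
=\Big(1\mp\frac{\vv_\infty}{\vv}\Big)\lim_{x\to+\infty}\ee^{2x}p_1'(x)\ \neq\ 0 .
\end{equation}

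Let $\mathfrak S_\vv$ be the set of all $\bk=(\ell_+,\ell_-;(k_\omega))$, where
$\ell_\pm\in\Z$ and the integers $k_\omega\ge0$ are almost all zero, such that
$\sg=\ell_++\ell_-+\sum_\omega\varkappa_\omega r_\omega k_\omega$. For
$\bk\in\mathfrak S_\vv$ and $\upsilon=\pm$ define
\begin{gather*}
\varphi_{\bk}=\sum_\omega\varkappa_\omega k_\omega u_{r_\omega}(\omega),\qquad
\Delta_{\mathrm{sp},\bk}=\frac12\sum_\omega k_\omega^2,\qquad
\mathsf C_{\bk}=\prod_\omega
\frac{\varrho_{r_\omega,\sigma_\omega}^{\,k_\omega}\;G(1+k_\omega)}
{(2\pi)^{k_\omega/2}\big[-\ii\varkappa_\omega u''_{r_\omega}(\omega)\big]^{k_\omega^2/2}},\\
\Delta_{\upsilon,\bk}=-\upsilon\ell_\upsilon+\tfrac12\sg Z(q)
-\sum_\omega\varkappa_\omega k_\omega\phi_{r_\omega}(\upsilon q,\omega)
-\sum_{\upsilon'=\pm}\ell_{\upsilon'}\phi_1(\upsilon q,\upsilon'q).
\end{gather*}
Here $G$ is the Barnes function and powers are principal. The amplitude
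$\cF_{\bk}$ is the form factor density with $k_\omega$ rapidities placed at each
$\omega$, after division by $\sinh^2(\lambda-\lambda')$ for every pair of
rapidities $\lambda,\lambda'$ placed at the same saddle-point.

\begin{theorem}\label{thm}
Let $(-1)^{m\sg}\sum_{\bn}\cS_{\bn}$ be the form factor series of Subsection
\ref{ss:series}, with the properties \textup{(P1)--(P3)} of Subsection
\ref{ss:density}. Let $\vv$ be as above and $0<\tau<1$. Then, term by term,
\begin{equation}\label{eq:main}
\big\langle\sigma^\gamma_1(t)^\dagger\sigma^\gamma_{m+1}(0)\big\rangle
=(-1)^{m\sg}\sum_{\bk\in\mathfrak S_\vv}\mathsf C_{\bk}
\prod_{\upsilon=\pm}\frac{\ee^{\ii\upsilon\ell_\upsilon mp_F}}
{[-\ii m_\upsilon]^{\Delta_{\upsilon,\bk}^2}}\cdot
\frac{\ee^{\ii m\varphi_{\bk}}}{m^{\Delta_{\mathrm{sp},\bk}}}
\Big\{\cF_{\bk}+\OO(m^{\tau-1})\Big\}.
\end{equation}
Precisely, the partition of unity \eqref{eq:partition} splits each integral as
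$\cS_{\bn}=\cS^0_{\bn}+\cS^+_{\bn}+\cS^-_{\bn}$, and the following holds.
\begin{itemize}
\item[\textup{(a)}] For $\alpha=\pm$ the labels $\bn$ are partitioned into
finite packets $P$, and $\sum_{\bn\in P}\cS^\alpha_{\bn}=\OO(\ee^{-cm})$ for
every packet.
\item[\textup{(b)}] Up to $\OO(\ee^{-cm^{\tau/2}})$, $\cS^0_{\bn}$ is the sum of
the finitely many summands of \eqref{eq:main} obtained by placing the holes and
strings of $\bn$ at saddle-points of their own kind. If $\bn$ contains a string
of length $r\geq2$ whose line has no saddle-point, then
$\cS^0_{\bn}=\OO(\ee^{-cm})$.
\end{itemize}
\end{theorem}

Constants $c,C>0$ and those implied by $\OO$ may depend on the label or the
packet, but not on $m$. Formula \eqref{eq:main} covers the conformal, space-like
and time-like regimes of \cite[Subsection 2.3]{K19} and the general case of
\cite[Subsection 5.4]{K19}. They are written out in Subsection \ref{ss:regimes}.

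\subsection{The form factor series}\label{ss:series}

A label $\bn$ consists of $\ell_\pm$, the number $n_h$ of holes and the numbers
$n_{r,\sigma}$ of strings of each type. Its \emph{total length}
$n=\sum rn_{r,\sigma}$ satisfies $n_h+\sg=n+\ell_++\ell_-$. Write $\mu_b$ for
the hole rapidities and $(r_a,\nu_a)$ for the lengths and rapidities of the
strings. With the two particle lines counted separately, the series of
\cite{K18} has the terms
\begin{equation}\label{eq:S}
\cS_{\bn}=\int\frac{\dd^{n_h}\mu}{n_h!\,(2\pi)^{n_h}}
\prod_{(r,\sigma)}\int\frac{\dd^{n_{r,\sigma}}\nu}{n_{r,\sigma}!\,(2\pi)^{n_{r,\sigma}}}\;\cI,
\qquad
\cI=\frac{\cF\;\ee^{\ii m\mathscr U}\,(1+\mathfrak r)}
{\prod_{\upsilon=\pm}[-\ii m_\upsilon]^{\vartheta_\upsilon^2}} .
\end{equation}
Here $\cF$ is the form factor density, and
\begin{align*}
\mathscr U&=\sum_au_{r_a}(\nu_a)-\sum_bu_1(\mu_b)+(\ell_+-\ell_-)p_F,\\
\vartheta_\upsilon&=-\upsilon\ell_\upsilon+\tfrac12\sg Z(q)
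+\sum_b\phi_1(\upsilon q,\mu_b)-\sum_a\phi_{r_a}(\upsilon q,\nu_a)
-\sum_{\upsilon'=\pm}\ell_{\upsilon'}\phi_1(\upsilon q,\upsilon'q).
\end{align*}
The holes run over $[-q,q]$ and the strings over their oriented lines, with a
modification near $\pm q$ that depends on a small free parameter $\delta$. Since
$\vv\ne\pm\vv_F$, the function $U=u_1-u_1(\pm q)$ is a local coordinate at
$\pm q$. Within a distance $\OO(\delta)$ of this point, the particle contour
leaves the real axis into $\Im U>0$ and ends at $U=\ii\delta$. The hole contour
leaves into $\Im U<0$ and ends at $U=-\ii\delta$. The remainder obeys
\begin{equation}\label{eq:rem}
\mathfrak r=\OO\Big(\delta|\ln\delta|+\sum_{\upsilon=\pm}\big(\delta^2|m_\upsilon|
+\delta\big|\ln|m_\upsilon|\big|+\ee^{-\delta|m_\upsilon|}\big)\Big).
\end{equation}
Following \cite{K19} we take $\delta=m^{\tau/2-1}$, so that
$\mathfrak r=\OO(m^{\tau-1})$.

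\subsection{Properties of the integrand}\label{ss:density}

For $\alpha=\pm$ and a large constant $A_0>q$, let
$\cD_\alpha=\{\alpha\Re\lambda>A_0\}/\ii\pi\Z$. The poles of $\cF$ between string
rapidities are carried by the factor
\[
\Phi=\prod_{a<b}\frac{\sinh(\nu_a^+-\nu_b^+)\sinh(\nu_a^--\nu_b^-)}
{\sinh(\nu_a^+-\nu_b^-)\sinh(\nu_a^--\nu_b^+)} .
\]
We use the following properties.
\begin{itemize}
\item[(P1)] \emph{Regularity.} The functions $\cF/\Phi$, $\vartheta_\pm$ and
$\mathfrak r$ are symmetric in rapidities of the same kind. They are holomorphic
in fixed neighbourhoods of the lines and of $[-q,q]$, except where a particle or
a hole meets $\pm q$ or a particle meets a hole. In the string rapidities they
continue holomorphically to $\cD_\pm$. These domains do not depend on
$\ell_\pm$. On them $\vartheta_\pm$ is bounded, \eqref{eq:rem} holds, and
\[
|\cF/\Phi|\le C\,(1+\mathsf d^{-C})\prod_a\ee^{-2|\Re\nu_a|},
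\]
where $\mathsf d$ is the distance to the exceptional set just described.

\item[(P2)] \emph{Zeros.} $\cF$ vanishes to second order when two rapidities of
the same kind coincide.

\item[(P3)] \emph{Strings are residues.} For each $\alpha$ and each type there
is an integer $d=d^\alpha_{r,\sigma}$ with the following property. Consider a
configuration with a string of type $(r,\sigma)$ at $\nu\in\cD_\alpha$. Replace
$\ell_\pm$ by $\ell_\pm\pm d$, and the string by $r$ particles of type $(1,0)$
with rapidities $\lambda_1,\dots,\lambda_r$ continued into $\cD_\alpha$. Then
the original $\cI$ is $\ii^{r-1}$ times the iterated residue of the new one at
$\lambda_l=\lambda_{l-1}-\ii\zeta$, $l=r,\dots,2$, evaluated at
$\lambda_1=\nu+\ii(r-1)\zeta/2$.
\end{itemize}

These are the properties of the densities of \cite{K17,K18} that \cite{K19}
takes as its starting point. They are listed in Subsection 2.5 there and applied
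to the whole integrand, remainder included, in Subsections 3.2 and 4.1. In that
description $\cI$ is $\ii\pi$-periodic with horizontal cuts, across which it
continues into the integrand with shifted Umklapp integers. Property (P1) refers
to this continuation, and $d^\alpha_{r,\sigma}$ is the total shift collected on
the way to the constituents. In particular $d^\alpha_{1,0}=0$. No shift is
collected around $\cD_\alpha$. Indeed, $\vartheta_\upsilon$ has a periodic,
exponentially decaying derivative and is therefore single-valued there, whereas
a shift by $d\neq0$ changes it by $-dZ(q)\neq0$, by \eqref{eq:KS} below.

\section{Preliminaries to the saddle-point analysis}\label{s:prelim}

From now on $n_h$ and $n$ are fixed, and all lengths are at most $n$.

\subsection{The phase at infinite rapidity}

On $\cD_\alpha$ the kernels in \eqref{eq:dressed} are real power series in
$z=\ee^{-2\alpha\lambda}$ without constant term. Hence $u_1=\sum_{k\ge0}c_kz^k$
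with real $c_k$, and $c_1=-\alpha a_\alpha/2$. The sums of
$K(\cdot\,|\,\zeta/2)$ and of $K_1$ over the constituents of a string telescope
to $K(\cdot\,|\,r\zeta/2)$ and $K_r$. So, up to a real constant, $u_r$ is the
sum of $u_1$ over the constituents, namely
$\sum_{k\geq1}c_kz^k\sin(kr\zeta)/\sin(k\zeta)$. Since
$|\Im z^k|\le k|z|^{k-1}|\Im z|$, we get for every length $r$
\begin{equation}\label{eq:Imu}
\Im u_r(x+\ii y)=\frac{a_\alpha}{2\sin\zeta}\,\sin(r\zeta)\sin(2y)\,\ee^{-2|x|}
\big(1+\OO(\ee^{-2|x|})\big),\qquad \alpha x\to+\infty .
\end{equation}
Put $\varsigma_\alpha=\sgn a_\alpha$. Fix $A>A_0$ so large that the last factor
exceeds $1/2$ for $|x|\ge A$ and $r\le n$. Differentiating in $y$ shows that
$u_r'(x+\ii\sigma\pi/2)$ has the sign $\varsigma_\alpha\varrho_{r,\sigma}$ for
$\alpha x\ge A$. Each line thus has finitely many saddle-points, all in $|x|<A$.

\subsection{A rewriting of the integrals}

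For each type choose a smooth $\beta_{r,\sigma}:\R\to[-1,1]$ which has the same
sign as $u_r'(x+\ii\sigma\pi/2)$, is linear near each saddle-point, and has
modulus $1$ for $|x|\ge A$. For a small $\eta>0$, independent of $m$, put
$\eta_r=\frac12\arcsin\big(r\eta/|\sin r\zeta|\big)$. Move the strings and the
holes to the curves
\[
\nu=x+\ii\sigma\tfrac\pi2+\ii\eta_r\beta_{r,\sigma}(x),\qquad
\mu=x-\ii\eta_1\beta_{1,0}(x).
\]
Here $|x|\le q$ for holes and $|x|\ge q$ for type $(1,0)$. Join the points with
$x=\pm q$ to the old endpoints by segments that are straight in the coordinate
$U$.

This does not change $\cS_{\bn}$. Near $\pm q$ the particles move inside
$\Im U>0$ and the holes inside $\Im U<0$, so the exceptional set of (P1) is
avoided. Moreover $\Im(\nu_a^+-\nu_b^-)$ stays within $\OO(\eta)$ of
$\frac\pi2\Z+\frac\zeta2(r_a+r_b)$. As $\zeta/\pi$ is irrational, $\Phi$ stays
bounded.

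For $|x|\le A$, Taylor's formula gives
$\Im u_r(\nu)=\eta_r\beta_{r,\sigma}u_r'+\OO(\eta^3|\beta_{r,\sigma}|^3)\ge
c\beta_{r,\sigma}^2$, and likewise $-\Im u_1(\mu)\ge c\beta_{1,0}^2$. For
$|x|\ge A$, \eqref{eq:Imu} gives $\Im u_r(\nu)\geq c\,\ee^{-2|x|}$. On the
joining segments $\Im u_1(\nu)$ and $-\Im u_1(\mu)$ are at least $\delta$ for
large $m$. Finally $\mathsf d\ge c\delta$, so on the new contours
\begin{equation}\label{eq:bound}
|\cI|\le Cm^C\prod_a\ee^{-m\Im u_{r_a}(\nu_a)-2|\Re\nu_a|}\prod_b\ee^{m\Im u_1(\mu_b)},
\qquad \Im u_{r_a}(\nu_a)\ge0\ge\Im u_1(\mu_b).
\end{equation}

Next take a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,A]$ and to $1$ on
$[A+1,\infty)$. Take a smooth $g$ on $[0,\infty)$ with $0\le Ng(N)\le1$, and
$Ng(N)=1$ for $N\ge1$. Set
\begin{equation}\label{eq:partition}
N_\pm=\sum_ar_a\chi(\pm\Re\nu_a),\qquad N=N_++N_-,\qquad
E_\pm=N_\pm\,g(N),\qquad E_0=1-Ng(N).
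\end{equation}
The functions $E_0,E_+,E_-$ are non-negative, independent of $m$, and add up to
$1$. Inserting them into \eqref{eq:S}, on the new contours, defines
$\cS^0_{\bn},\cS^+_{\bn},\cS^-_{\bn}$. Note that $E_0=1$ if all
$|\Re\nu_a|\le A$, and $E_0=0$ if some $|\Re\nu_a|\ge A+1$.

\section{The cancellation at infinite rapidity}\label{s:infinity}

Fix $\alpha$. A \emph{packet} is the set of labels with given values of $n_h$,
$n$ and $\ell_++\sum d^\alpha_{r,\sigma}n_{r,\sigma}$. It contains exactly one
label for each string content of total length $n$, and the replacement in (P3)
does not leave it. Throughout this section the Umklapp integers are determined
by the string content and one fixed packet $P$.

\subsection{Fusion of two strings}

By Cauchy's determinant formula,
\[
W:=\det_{a,b}\Big[\frac{\ii}{\sinh(\nu_a^+-\nu_b^-)}\Big]=\frac{\Phi}{\prod_a\sin(r_a\zeta)} .
\]
This makes sense for strings of arbitrary lengths, whether or not they satisfy
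\eqref{eq:TS}. Single out one string $(j,\lambda)$. For every other string
$(r,\nu)$, the function $W$ has simple poles at $\lambda^+=\nu^-$ and at
$\lambda^-=\nu^+$. In each case one entry is singular, with residue $\ii$ or
$-\ii$ respectively. Its cofactor is minus the determinant in which the two
strings are joined end to end. Thus, for $s=\pm1$,
\begin{equation}\label{eq:fusion}
\Res_{\lambda=\nu-\ii s(j+r)\zeta/2}W\big((j,\lambda),(r,\nu),\dots\big)
=-\ii s\;W\big((j+r,\nu-\ii sj\zeta/2),\dots\big).
\end{equation}

\begin{lemma}\label{lem:fusion}
The integrands of the packet extend to configurations of total length $n$ in
which one marked string $(j,\lambda)$ has any length and any rapidity in
$\cD_\alpha$, the other rapidities being on their contours. The extension is
meromorphic in $\lambda$ and decays exponentially. Its only poles are those of
$W$, and it satisfies \eqref{eq:fusion} with $\cI$ in place of $W$. Moreover
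\begin{equation}\label{eq:bound2}
|\cI|\le Cm^C\,|W|\;\ee^{-m\Im u_j(\lambda)-2|\Re\lambda|}\prod_a\ee^{-2|\Re\nu_a|},
\qquad
\int_0^\pi\!\!\int_{A\le\alpha x\le A+1}|W|\,\dd x\,\dd y\le C ,
\end{equation}
where $\lambda=x+\ii y$, the product is over the unmarked strings, and $C$ does
not depend on the rapidities.
\end{lemma}

\begin{proof}
Take the integrand of the packet in which all strings lying in $\cD_\alpha$ are
replaced by particles of type $(1,0)$. By (P1), its quotient $\cI/W$ is
holomorphic and symmetric in the rapidities of these particles. Let $\mathcal R$
be its value at the constituents of the strings, and define the extension as
$W\mathcal R$. By \eqref{eq:fusion} with $s=1$, the iterated residue in (P3)
turns the $W$ of $r$ particles into $(-\ii)^{r-1}$ times the $W$ of one string.
So $W\mathcal R$ agrees with $\cI$ on the original configurations. Fusion does
not change the constituents, hence leaves $\mathcal R$ unchanged. This gives the
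residues. The first bound follows from (P1), as in \eqref{eq:bound}.

In each term of the determinant, $\lambda$ occurs in at most two non-constant
entries, $\ii/\sinh(\lambda^+-\nu_a^-)$ and $\ii/\sinh(\nu_b^+-\lambda^-)$. The
other entries are bounded. The imaginary parts of the two poles differ by
$\frac\zeta2(2j+r_a+r_b)+\OO(\eta)$ modulo $\pi/2$, so the poles stay a fixed
distance apart. A simple pole is locally integrable in the plane, and the second
bound follows.
\end{proof}

\subsection{A combinatorial lemma}

For $\alpha x\ge A$ the contours are horizontal. We record their imaginary parts
and orientations in the signed measures on $\R/\pi\Z$
\[
\rho_r(y)=\sum_{\sigma}\varrho_{r,\sigma}\;
\delta_{\mathrm{Dirac}}\big(y-\sigma\tfrac\pi2-\varsigma_\alpha\varrho_{r,\sigma}\eta_r\big).
\]
The sum is over the parities allowed by \eqref{eq:TS}, and may be empty. Let
$\Lambda_k=\frac\pi2\Z+\frac\zeta2\{1-k,\dots,k-1\}$.

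\begin{lemma}\label{lem:weights}
For small $\eta$ there are step functions $w_1,\dots,w_n$ on $\R/\pi\Z$ with the
following properties. The function $w_k$ vanishes unless
$\varsigma_\alpha\sin(k\zeta)\sin(2y)\ge k\eta$, its jumps lie within $\OO(\eta)$
of $\Lambda_k$, and
\begin{equation}\label{eq:weights}
w_k'(y)=k\rho_k(y)+\sum_{\substack{j+r=k\\ j,r\geq1}}\ \sum_{s=\pm1}
s\;w_j\big(y-\tfrac{sr}2\zeta\big)\,\rho_r\big(y+\tfrac{sj}2\zeta\big).
\end{equation}
In each product the first factor is continuous at the atoms of the second.
\end{lemma}

\begin{proof}
Replacing $\rho_k(y),w_k(y)$ by $\rho_k(-y),-w_k(-y)$ preserves
\eqref{eq:weights}, so we may assume $\varsigma_\alpha=1$. Attach to $k$ and $y$
the heights
\[
\hh_l=\cos\big(2y+(k-2l)\zeta\big)-2l\eta,\qquad 0\le l\le k .
\]
For $a<b$ put $y_{ab}=y+(k-a-b)\zeta/2$. Up to an additive constant,
$\hh_a,\dots,\hh_b$ are the heights attached to $b-a$ and $y_{ab}$. Also
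\begin{equation}\label{eq:diff}
\hh_b-\hh_a=2\sin\big((b-a)\zeta\big)\sin(2y_{ab})-2(b-a)\eta .
\end{equation}

Call a tie $\hh_a=\hh_b$ \emph{admissible} if all heights with index strictly
between $a$ and $b$ are larger. The difference $\hh_k-\hh_0$ vanishes exactly at
the two points $y=\sigma\pi/2+\varrho_{k,\sigma}\eta_k$, with slope of sign
$\varrho_{k,\sigma}$. At these points
\[
\hh_l-\hh_0=2(-1)^\sigma\sin(l\zeta)\sin\big((k-l)\zeta\big)+\OO(\eta),
\]
so admissibility is condition \eqref{eq:TS}. Therefore $\rho_{b-a}(y_{ab})$
consists of one unit mass at each admissible tie $\hh_a=\hh_b$, with the sign of
the slope of $\hh_b-\hh_a$.

Now define
\begin{equation}\label{eq:defw}
w_k(y)=\begin{cases}
k-L,\quad L=\max\{l:\hh_l<\hh_k\},&\text{if }\hh_0<\hh_1,\dots,\hh_k,\\
0&\text{otherwise.}\end{cases}
\end{equation}
The support property follows from $\hh_0<\hh_k$. The function $w_k$ can jump
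only at a tie $\hh_0=\hh_l$ with $0<l\le k$, or at a tie $\hh_l=\hh_k$ with
$0<l<k$. By \eqref{eq:diff}, a tie $\hh_a=\hh_b$ lies within $\OO(\eta)$ of
$\frac\pi2\Z+\frac\zeta2(a+b-k)$. This locates the jumps. Since $\zeta/\pi$ is
irrational, it also shows that ties with different values of $a+b$ never occur
together. Hence the ties just listed occur one at a time. For the same reason
$w_{k-l}(y_{lk})$ is continuous at a tie $\hh_0=\hh_l$, and $w_l(y_{0l})$ is
continuous at a tie $\hh_l=\hh_k$. We compute the jump of $w_k$ at each tie, in
the direction in which $\hh_b-\hh_a$ becomes positive.

\smallskip
\emph{$\hh_0$ passes below $\hh_l$.} Before the tie, $w_k=0$. If the tie is not
admissible, $w_k$ stays $0$. Suppose it is admissible. If $l=k$, then $L=0$ and
the jump is $k$. If $l<k$, then $\hh_0$ becomes the minimum exactly when $\hh_l$
is the minimum of $\hh_l,\dots,\hh_k$, and in that case $L\ge l$. So the jump is
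$w_{k-l}(y_{lk})$.

\smallskip
\emph{$\hh_l$ passes below $\hh_k$, with $0<l<k$.} If the tie is not admissible,
then $L>l$ and nothing changes. Suppose it is admissible. Then $\hh_0$ is the
minimum of all heights exactly when it is the minimum of $\hh_0,\dots,\hh_l$. In
that case $L$ increases from $\max\{i<l:\hh_i<\hh_l\}$ to $l$. So the jump is
$-w_l(y_{0l})$.

\smallskip
Adding up the jumps gives
\[
w_k'=k\rho_k+\sum_{0<l<k}\big[\rho_l(y_{0l})\,w_{k-l}(y_{lk})-w_l(y_{0l})\,\rho_{k-l}(y_{lk})\big],
\]
which is \eqref{eq:weights}.
\end{proof}

For example, take $\zeta<\pi/2$, $\varsigma_\alpha=1$ and $\eta\to0$. Then
$w_2=2$ on $(0,\frac\zeta2)$, $w_2=1$ on $(\frac\zeta2,\frac{\pi-\zeta}2)$, and
$w_2=0$ elsewhere. The two downward jumps of $w_2/2$ correspond to the
half-lines of weight $-1/2$ in the proof of \cite[Proposition 4.1]{K19}.

\subsection{Proof of Theorem \ref{thm}(a)}

We first recall the Cauchy--Pompeiu formula in the form needed. Let $f$ be
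meromorphic on $\cD_\alpha$, with exponential decay and finitely many simple
poles $\lambda_*$. Let $\psi$ be smooth, zero for $\alpha x\le A$ and constant
for $\alpha x\ge A+1$. The $\pi$-periodic function
$y\mapsto\int\psi(x)f(x+\ii y)\,\dd x$ has derivative $-\ii\int\psi'f\,\dd x$
away from the poles. Each pole makes it jump by
$-2\pi\ii\,\psi(\Re\lambda_*)\Res_{\lambda_*}f$ at $y=\Im\lambda_*$. If $w$ is a
step function continuous at these points, integration by parts over $\R/\pi\Z$
gives
\begin{equation}\label{eq:CP}
\iint w'(y)\,\psi(x)\,f\,\frac{\dd x\,\dd y}{2\pi}
=\ii\iint w(y)\,\psi'(x)\,f\,\frac{\dd x\,\dd y}{2\pi}
+\ii\sum_{\lambda_*}w(\Im\lambda_*)\,\psi(\Re\lambda_*)\Res_{\lambda_*}f .
\end{equation}

Fix the hole rapidities. Let $\langle\,\cdot\,\rangle_k$ denote the string
integrations of \eqref{eq:S}, summed over all string contents of total length
$k$. Because of the factorials in \eqref{eq:S}, choosing one of the strings is
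the same as adding one. That is, for any $\Psi$ that vanishes unless
$\alpha\Re\nu_a>A$,
\begin{equation}\label{eq:mark}
\Big\langle\sum_a\Psi\big((r_a,\nu_a);\text{other strings}\big)\Big\rangle_k
=\sum_{r=1}^k\iint\rho_r(y)\,\big\langle\Psi\big((r,x+\ii y);\,\cdot\,\big)\big\rangle_{k-r}
\frac{\dd x\,\dd y}{2\pi}.
\end{equation}
Give a marked string of length $j$ the cutoff
$\psi_j(x)=\chi(\alpha x)\,g\big(j\chi(\alpha x)+N\big)$, where $N$ is computed
from the unmarked strings. Put
\[
T_j(y)=\Big\langle\int\psi_j(x)\,\cI\big((j,x+\ii y),\,\cdot\,\big)\frac{\dd x}{2\pi}\Big\rangle_{n-j}.
\]
We use $T_j$ only within $\OO(\eta)$ of $\Lambda_j$. The poles have imaginary
parts within $\OO(\eta)$ of $\frac\pi2\Z\pm\frac\zeta2(j+r)$ with $r\ge1$, hence
away from $\Lambda_j$. So these integrals converge absolutely, and $w_j$ is
continuous at the poles. Since $E_\alpha=\sum_ar_a\psi_{r_a}(\Re\nu_a)$, formula
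\eqref{eq:mark} gives
\begin{equation}\label{eq:target}
\langle E_\alpha\,\cI\rangle_n=\sum_{k=1}^n\int k\rho_k(y)\,T_k(y)\,\dd y .
\end{equation}

Apply \eqref{eq:CP} with $w=w_j$, $\psi=\psi_j$ and
$f(\lambda)=\cI((j,\lambda),\,\cdot\,)$, and then apply
$\langle\,\cdot\,\rangle_{n-j}$. By Lemma \ref{lem:fusion}, an unmarked string
$(r,\nu)$ and a sign $s$ contribute the residue term
\[
s\;w_j\big(\Im\nu-\tfrac{s(j+r)}2\zeta\big)\;\psi_{j+r}(\Re\nu)\;
\cI\big((j+r,\nu-\ii sj\zeta/2),\,\cdot\,\big).
\]
Here $\psi_j$ has become $\psi_{j+r}$ because $(r,\nu)$ is no longer counted in
$N$. Summing over the unmarked strings with \eqref{eq:mark}, we obtain
\[
\int w_j'\,T_j\,\dd y=R_j+\sum_{r=1}^{n-j}\sum_{s=\pm1}s\int
w_j\big(y-\tfrac{sr}2\zeta\big)\,\rho_r\big(y+\tfrac{sj}2\zeta\big)\,T_{j+r}(y)\,\dd y ,
\]
where
\[
R_j=\ii\,\Big\langle\iint w_j(y)\,\psi_j'(x)\,\cI\big((j,x+\ii y),\,\cdot\,\big)
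\frac{\dd x\,\dd y}{2\pi}\Big\rangle_{n-j}.
\]
Now sum over $j$ and insert \eqref{eq:weights} on the left. All fusion terms
cancel, and \eqref{eq:target} leaves the exact identity
\begin{equation}\label{eq:key}
\langle E_\alpha\,\cI\rangle_n=R_1+\dots+R_n .
\end{equation}

The function $\psi_j'$ is bounded and supported in $A\le\alpha x\le A+1$. On the
support of $w_j\psi_j'$, Lemma \ref{lem:weights} and \eqref{eq:Imu} give
$\Im u_j\ge c>0$. By \eqref{eq:bound2}, $|R_j|\le Cm^C\ee^{-cm}$, uniformly in
the hole rapidities. Integrating \eqref{eq:key} over the holes gives
$\sum_{\bn\in P}\cS_{\bn}^\alpha=\OO(\ee^{-cm})$, with a smaller $c$. \qed

\section{The saddle-point analysis}\label{s:saddle}

\subsection{Proof of Theorem \ref{thm}(b)}

On the support of $E_0$ all rapidities have real part in $[-A-1,A+1]$. If a
string of length $r\ge2$ has no saddle-point on its line, then $\Im u_r\ge c$ on
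this part of its contour, and \eqref{eq:bound} gives
$\cS^0_{\bn}=\OO(\ee^{-cm})$. In general, a rapidity outside small fixed
neighbourhoods of the saddle-points contributes to \eqref{eq:bound} a factor at
most $\ee^{-m\delta}=\ee^{-m^{\tau/2}}$, for large $m$. This includes the
rapidities near the Fermi points. Up to the stated error, every rapidity is thus
close to a saddle-point of its own kind, and there $E_0=1$.

Let $k_\omega$ rapidities be close to $\omega$. By symmetry, summing over the
ways of choosing them replaces the factorials in \eqref{eq:S} by
$\prod_\omega k_\omega!$. Write these rapidities as
$\omega+\xi_{\omega,a}/\sqrt m$. As $\beta_{r,\sigma}$ is linear near $\omega$,
the variables $\xi_{\omega,a}$ run along a straight line $L_\omega$ through $0$.
It is close to $\R$, and $\Re(B_\omega\xi^2)\ge c|\xi|^2$ on it, where
$B_\omega=-\ii\varkappa_\omega u''_{r_\omega}(\omega)$. By \eqref{eq:bound}, the
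restriction to $|\xi_{\omega,a}|\le\ln m$ costs less than any power of $m$.

In this range we use (P1), (P2) and Taylor's formula. The integrand times the
Jacobian becomes
\[
\prod_{\upsilon=\pm}\frac{\ee^{\ii\upsilon\ell_\upsilon mp_F}}{[-\ii m_\upsilon]^{\Delta^2_{\upsilon,\bk}}}\cdot
\frac{\ee^{\ii m\varphi_{\bk}}}{m^{\Delta_{\mathrm{sp},\bk}}}
\prod_\omega\Big[\prod_a\ee^{-B_\omega\xi_{\omega,a}^2/2}\prod_{a<b}(\xi_{\omega,a}-\xi_{\omega,b})^2\Big]
\Big\{\cF_{\bk}+\frac{Q_m(\xi)}{\sqrt m}+\OO(m^{\tau-1})\Big\}.
\]
The power $m^{-k_\omega^2/2}$ is the product of $m^{-k_\omega/2}$ from the
Jacobian and $m^{-k_\omega(k_\omega-1)/2}$ from the double zeros. The polynomial
$Q_m$ collects the linear terms of the amplitude and the cubic terms of the
phase. It is odd, so it integrates to zero. The error contains $\mathfrak r$ and
the higher Taylor terms, which are $\OO(m^{-1}\ln^6m)$.

The leading term may be integrated over the whole of the lines $L_\omega$, again
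at a cost smaller than any power of $m$. The Gaudin--Mehta integral
\cite[Chapter 17]{Mehta} reads
\[
\int_{\R^k}\prod_a\ee^{-B\xi_a^2/2}\prod_{a<b}(\xi_a-\xi_b)^2\,\frac{\dd^k\xi}{k!\,(2\pi)^k}
=\frac{G(1+k)}{(2\pi)^{k/2}B^{k^2/2}},\qquad\Re B>0 .
\]
A rotation of the variables gives the same value on $L_\omega^k$ with
$B=B_\omega$. The orientation contributes
$\varrho_{r_\omega,\sigma_\omega}^{\,k_\omega}$. The product over $\omega$ is
$\mathsf C_{\bk}$, which proves (b). Every $\bk\in\mathfrak S_\vv$ comes from
exactly one label $\bn$, so (a) and (b) together give \eqref{eq:main}. \qed

\subsection{The conformal, space-like and time-like regimes}\label{ss:regimes}

In the situation called minimal in \cite{K19} there is no saddle-point for
$|\vv|>\vv_\infty$. For $|\vv|<\vv_\infty$ there is exactly one on each line.
The one of type $(1,0)$ belongs to the particles if $|\vv|>\vv_F$ and to the
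holes if $|\vv|<\vv_F$. Calling its occupation number $n_0$ and the others
$n_r$, formula \eqref{eq:main} becomes the space-like and time-like expansion of
\cite[Subsection 2.3]{K19}. With several saddle-points on a line it becomes that
of \cite[Subsection 5.4]{K19}.

The conformal regime is the one without saddle-points. By Theorem \ref{thm},
bound states then leave only corrections $\OO(\ee^{-cm})$ after the cancellation
at infinity. Only the terms $(\ell_+,\ell_-)=(\ell+\sg,-\ell)$ survive. We use
$\phi_1(-\lambda,-\mu)=-\phi_1(\lambda,\mu)$ and the identities \cite{KS}
\begin{equation}\label{eq:KS}
1+\phi_1(q,q)\mp\phi_1(q,-q)=Z(q)^{\pm1}.
\end{equation}
They give $\Delta_{\upsilon,\bk}=-\ell Z(q)-\upsilon\sg/(2Z(q))$, and so
\[
\big\langle\sigma^\gamma_1(t)^\dagger\sigma^\gamma_{m+1}(0)\big\rangle
=(-1)^{m\sg}\sum_{\ell\in\Z}
\frac{\ee^{\ii m(2\ell+\sg)p_F}\,\big\{\cF_\ell+\OO(m^{\tau-1})\big\}}
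{\prod_{\upsilon=\pm}[-\ii m_\upsilon]^{(\ell Z(q)+\upsilon\sg/(2Z(q)))^2}} .
\]
These are the terms retained in \cite[Subsection 5.2]{K19}. For $\sg=\pm1$, the
closed form printed in \cite{K19} lacks the common factor $\ee^{\ii m\sg p_F}$
and has the opposite sign in front of $\upsilon\sg$. The terms in question
contain no integration, so this difference does not involve the asymptotic
analysis. We have written what \eqref{eq:S} gives with the conventions stated
there.

\section{Conclusion}

The contribution of infinite rapidity to the massless form factor series is
exponentially small in every sector. This follows from the identity
\eqref{eq:key}, which uses the Cauchy determinant, the Takahashi--Suzuki
conditions and the weights \eqref{eq:defw}. The expansion of \cite{K19}
therefore does not depend on the contour deformation conjectures made there. We
have bypassed those conjectures and make no claim about the particular contours
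they predict. The convergence of the series and the uniformity of the estimates
in the label remain open.

\appendix
\section{The existence conditions for strings}

For $\zeta<\pi/2$, \cite[Appendix A.2]{K19} quotes a second existence rule and
leaves its equivalence with \eqref{eq:TS} unproved. We check the equivalence, so
that Theorem \ref{thm} holds with either rule. For $r\ge2$ put
\[
x=\frac\zeta\pi<\frac12,\quad x'=\frac x{1-x},\quad \kappa=\lfloor(r-1)x\rfloor,\quad
r'=r-1-\kappa,\quad b_p=\Big\lfloor\frac{p-\kappa/2}x+\frac{r-1}2\Big\rfloor .
\]
The rule gives the string the parity $\kappa\bmod2$ and requires
\begin{equation}\label{eq:Krule}
(-1)^\kappa\sin(\pi jx')\sin\big(\pi(r'-j)x'\big)>0
\end{equation}
for all $j=k-p$ with $p\ge0$, $1\le k\le r-2$ and $b_p<k<b_{p+1}$. The case
$l=1$ of \eqref{eq:TS} forces the same parity. If $\kappa=0$, then $(r-1)x<1$
and $(r'-1)x'<1$, so both rules hold.

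Let $\kappa\ge1$, so that $r\geq4$ and $r'\ge2$. Since $b_0\ge0$ and
$b_\kappa<r-1<b_{\kappa+1}$, the index $j$ runs over $b_0<j<r'$. We have
$2b_0<r'$, and \eqref{eq:Krule} is symmetric under $j\mapsto r'-j$. So the rule
amounts to \eqref{eq:Krule} for all $0<j<r'$. Next,
\[
(r'-1)x'=\kappa+\frac{(r-2)x-\kappa}{1-x}\in(\kappa-1,\kappa+1).
\]
If $(r-2)x<\kappa$, then \eqref{eq:Krule} fails at $j=1$ and \eqref{eq:TS} fails
at $l=2$. Otherwise $\lfloor(r'-1)x'\rfloor=\kappa$, and we argue as follows.
The sum $\lfloor lx\rfloor+\lfloor(r-l)x\rfloor$ takes at most two consecutive
values, so \eqref{eq:TS} says that it is constant for $0<l<r$. Equivalently, the
set of $l\in[1,r-2]$ with $\lfloor(l+1)x\rfloor>\lfloor lx\rfloor$ is symmetric
under $l\mapsto r-1-l$. This set is $\{\lfloor p/x\rfloor\}_{p=1}^\kappa$, so the
condition reads
\[
\lfloor p/x\rfloor+\lfloor(\kappa+1-p)/x\rfloor=r-1,\qquad 1\le p\le\kappa .
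\]
In the same way \eqref{eq:Krule} is this condition with $(x',r')$ in place of
$(x,r)$. The two coincide because $1/x'=1/x-1$.

\begin{thebibliography}{99}

\bibitem{BG} D.~Babbitt and E.~Gutkin, \emph{The Plancherel formula for the
infinite XXZ Heisenberg spin chain}, Lett. Math. Phys. \textbf{20} (1990), 91--99.

\bibitem{BC} A.~Borodin and I.~Corwin, \emph{Macdonald processes}, Probab.
Theory Related Fields \textbf{158} (2014), 225--400.

\bibitem{BCPS} A.~Borodin, I.~Corwin, L.~Petrov and T.~Sasamoto, \emph{Spectral
theory for interacting particle systems solvable by coordinate Bethe ansatz},
Comm. Math. Phys. \textbf{339} (2015), 1167--1245.

\bibitem{FZ} M.~Fowler and X.~Zotos, Phys. Rev. B \textbf{24} (1981), 2634.

\bibitem{Hal} F.~D.~M.~Haldane, Phys. Rev. Lett. \textbf{45} (1980), 1358.

\bibitem{HO} G.~J.~Heckman and E.~M.~Opdam, \emph{Yang's system of particles and
Hecke algebras}, Ann. of Math. \textbf{145} (1997), 139--173.

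\bibitem{Hida} K.~Hida, Phys. Lett. A \textbf{84} (1981), 338.

\bibitem{ISG} A.~Imambekov, T.~L.~Schmidt and L.~I.~Glazman,
\emph{One-dimensional quantum liquids: beyond the Luttinger liquid paradigm},
Rev. Mod. Phys. \textbf{84} (2012), 1253.

\bibitem{KKMST} N.~Kitanine, K.~K.~Kozlowski, J.~M.~Maillet, N.~A.~Slavnov and
V.~Terras, \emph{Form factor approach to dynamical correlation functions in
critical models}, J. Stat. Mech. (2012), P09001.

\bibitem{KS} V.~E.~Korepin and N.~A.~Slavnov, \emph{The new identity for the
scattering matrix of exactly solvable models}, Eur. Phys. J. B \textbf{5}
(1998), 555--557.

\bibitem{K17} K.~K.~Kozlowski, \emph{Form factors of bound states in the XXZ
chain}, J. Phys. A \textbf{50} (2017), 184002; arXiv:1611.01489.

\bibitem{K18} K.~K.~Kozlowski, \emph{On the thermodynamic limit of form factor
expansions of dynamical correlation functions in the massless regime of the XXZ
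spin $1/2$ chain}, J. Math. Phys. \textbf{59} (2018), 091408; arXiv:1706.09459.

\bibitem{K19} K.~K.~Kozlowski, \emph{Long-distance and large-time asymptotic
behaviour of dynamic correlation functions in the massless regime of the XXZ
spin-1/2 chain}, J. Math. Phys. \textbf{60} (2019), 073303; arXiv:1903.00207.
Numbering refers to the arXiv version.

\bibitem{LP} A.~Luther and I.~Peschel, Phys. Rev. B \textbf{12} (1975), 3908.

\bibitem{Mehta} M.~L.~Mehta, \emph{Random Matrices}, 3rd ed., Elsevier, 2004.

\bibitem{Sp} F.~Spitzer, \emph{A combinatorial lemma and its application to
probability theory}, Trans. Amer. Math. Soc. \textbf{82} (1956), 323--339.

\bibitem{TS} M.~Takahashi and M.~Suzuki, \emph{One-dimensional anisotropic
Heisenberg model at finite temperatures}, Prog. Theor. Phys. \textbf{48} (1972),
2187--2209.

\end{thebibliography}
\end{document}
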